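# A direct proof that the Steinmann relations factorize all forest derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Norledge and Ocneanu proved that a function on the chambers of the adjoint braid arrangement satisfies the Steinmann relations if and only if all its iterated discrete derivatives factorize. We give a short proof that treats derivatives of all orders at once, with no induction on the order and no Jacobi identity. The obstruction to factorization is a signed sum of second differences over small parallelograms. The walls cut each parallelogram into a grid, each grid vertex gives a Steinmann relation, and these relations telescope.

## 1. Introduction

**Previous results.** The Steinmann relations are four-term relations from axiomatic quantum field theory [St]. Theorem 1 below is the main theorem of Liu, Norledge and Ocneanu [LNO, Theorem 4.3]. Their proof uses four preliminary results:

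- surjectivity of projections of faces (Proposition 1.1);
- a description of the kernels of these projections (Theorem 1.2);
- the Jacobi identity for derivatives (Theorem 2.1);
- a product rule for derivatives (Theorem 4.1).

It then treats second derivatives by contradiction, and higher derivatives by induction on the order.

As reported in [LNO], Ocneanu gave a different proof for at most five coordinates. I know of no other proof of the general case. The later description of these functions by permutohedral cones [NO], and of the relations among Dynkin elements [N, Theorem 7.2], build on the theorem of [LNO].

**What is new.** The theorem is not new; the proof in Section 3 is. It needs one elementary lemma and quotes no result of [LNO]. It does without the Jacobi identity, the product rule, projections of faces and the induction. The one ingredient of the hard direction that it shares with [LNO] is the standard device of crossing hyperplanes one at a time, which they use for their Theorem 1.2.

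The key observation is that, at a point where factorization could fail, all walls contain a common vector $e_a-e_{a'}-e_b+e_{b'}$. This forces the walls to form a grid on suitable planes.

## 2. Definitions and statement

We use the definitions of [LNO], phrased in terms of points rather than faces.

**Walls and flats.** Let $I$ be a nonempty finite set and $\Bbbk$ a field. Let $(e_i)$ be the standard basis of $\mathbb R^I$. Write $x(S)=\sum_{i\in S}x_i$ and $S^c=I\setminus S$. The *adjoint braid arrangement* in $V_I=\{x\in\mathbb R^I: x(I)=0\}$ consists of the *walls*
$$H_S=H_{S^c}=\{x\in V_I: x(S)=0\},\qquad \emptyset\ne S\subsetneq I.$$
Its *chambers* are the components of the complement of the walls.

For a partition $Q$ of $I$, put
$$V_Q=\{x: x(B)=0\text{ for all blocks }B\in Q\}=\prod_{B\in Q}V_B.$$
Say that $S$ *splits* $B$ if $B$ meets both $S$ and $S^c$. Then $H_S\supseteq V_Q$ exactly when $S$ splits no block of $Q$.

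Let $V_Q^\circ$ be the set of points of $V_Q$ that lie on no wall except those containing $V_Q$. Let $F_Q$ be the space of locally constant functions $V_Q^\circ\to\Bbbk$. For the one-block partition we write $V_I^\circ$ and $F_I$, so $F_I$ is the space of functions on chambers.

**Derivatives.** Write
$$\Delta_vg(x)=g(x+v)-g(x-v).$$
A *cut* $[C,D]$ turns a partition $P$ into a partition $Q$ by dividing one block into nonempty parts $C$ and $D$. Then $V_Q$ is a hyperplane in $V_P$. The *derivative* $\partial_{[C,D]}g\in F_Q$ of $g\in F_P$ is the jump of $g$ across this hyperplane, from the side $x(C)<0$ to the side $x(C)>0$. Thus, for $x\in V_Q^\circ$,
$$\partial_{[C,D]}g(x)=\Delta_vg(x),\qquad v=\varepsilon(e_c-e_d).\tag{1}$$
Here **$c\in C$ and $d\in D$ may be chosen freely**, and $\varepsilon>0$ is small enough, depending on $x$. The points $x\pm v$ lie in $V_P^\circ$.

A *layered forest* over $P$ is a sequence of successive cuts $[C_1,D_1],\dots,[C_l,D_l]$ starting from $P$, with $l\geq 0$. The corresponding *forest derivative* is $\partial_{[C_l,D_l]}\cdots\partial_{[C_1,D_1]}$.

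**Factorization.** A function $g\in F_Q$ is *semisimple* if it is a linear combination of products $\prod_{B\in Q}g_B(x|_B)$ with $g_B\in F_B$.

A *product chamber* is a set $K=\prod_{B\in Q}K_B$, where $K_B$ is a chamber of $V_B$. Indicator functions of chambers span $F_B$, and their products are the indicator functions of product chambers. Hence *$g$ is semisimple if and only if it is constant on $K\cap V_Q^\circ$ for every product chamber $K$.*

**Steinmann relations.** Two walls $H_S$ and $H_E$ *overlap* if $E$ splits both $S$ and $S^c$. Suppose that they overlap. Let $x_{++},x_{+-},x_{-+},x_{--}\in V_I^\circ$ be points at which $(x(S),x(E))$ has the indicated signs, and which all lie on the same side of every other wall. The corresponding *Steinmann relation* for $f\in F_I$ is
$$f(x_{++})-f(x_{-+})=f(x_{+-})-f(x_{--}).\tag{2}$$
This is [LNO, Definition 4.2]. The two "Steinmann adjacent" faces in that definition are the faces of $H_S$ between $x_{++}$ and $x_{-+}$, and between $x_{+-}$ and $x_{--}$.

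**Theorem 1** (Liu–Norledge–Ocneanu). *For $f\in F_I$ the following are equivalent.*

*(i) $f$ satisfies the Steinmann relations.*

*(ii) Every first derivative $\partial_{[S,S^c]}f$ is semisimple.*

*(iii) Every forest derivative of $f$ is semisimple.*

In [LNO], functions satisfying (iii) are called *semisimply differentiable*, and they form the space $\boldsymbol\Gamma^*[I]$. By (i)⇔(iii), this space is the annihilator of the span of the Steinmann relations. Dualizing gives the other form of their theorem, $\boldsymbol\Gamma[I]=\mathbf L^\vee[I]/\mathbf{Stein}[I]$.

## 3. The proof

The following lemma is a discrete analogue of the parallelogram rule for the wave equation.

**Lemma 2.** *Let $f\in F_I$ satisfy the Steinmann relations. Let $a,a',b,b'\in I$ be distinct, and put*
$$u=\alpha(e_a-e_b),\qquad w=\beta(e_a-e_{a'}),\qquad r=e_a-e_{a'}-e_b+e_{b'},$$
*with $\alpha,\beta\ne0$. Suppose that the parallelogram*
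$$\Pi=\{z+su+tw: -1\le s,t\le1\}$$
*has its corners in $V_I^\circ$, and that every wall meeting $\Pi$ contains $r$. Then $\Delta_u\Delta_wf(z)=0$.*

*Proof.* Write each wall as $H_S$ with $a\in S$. The linear forms $x\mapsto x(S)$ are distinct on $V_I$. So, after moving $z$ slightly, we may assume that the numbers $z(S)$ are distinct. A small move keeps the corners in their chambers and makes no new wall meet $\Pi$.

Let $H_S$ meet $\Pi$. The equation $r(S)=0$ leaves three possibilities:

| $S\cap\{a,a',b,b'\}$ | value of $x(S)$ at $x=z+su+tw$ |
|---|---|
| $\{a,a'\}$ | $z(S)+\alpha s$ |
| $\{a,b\}$ | $z(S)+\beta t$ |
| $\{a,a',b,b'\}$ | $z(S)$ |

The third does not occur, since the wall would then contain the corners of $\Pi$. In the coordinates $(s,t)$, walls of the first kind give distinct vertical lines, and walls of the second kind give distinct horizontal lines. So the walls cut $\Pi$ into a grid. Let $f_{ij}$, for $0\le i\le m$ and $0\le j\le n$, be the values of $f$ on its cells.

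Each interior vertex of the grid lies on exactly two walls: a wall $H_S$ of the first kind and a wall $H_E$ of the second. They overlap, because $E$ separates $a,a'\in S$ and also separates $b,b'\in S^c$. The four cells around the vertex therefore give a Steinmann relation
$$f_{ij}-f_{i-1,j}-f_{i,j-1}+f_{i-1,j-1}=0.$$
Summing over $1\le i\le m$ and $1\le j\le n$ gives $f_{mn}-f_{0n}-f_{m0}+f_{00}=0$, which also holds trivially if $m=0$ or $n=0$. This is the claim. ∎

**Proof of (i)⇒(iii).** Let
$$g=\partial_{[C_l,D_l]}\cdots\partial_{[C_1,D_1]}f\in F_Q,$$
and let $K\subseteq V_Q$ be a product chamber. We must show that $g$ is constant on $K\cap V_Q^\circ$.

*Step 1: reduce to one crossing.* The walls not containing $V_Q$ meet it in hyperplanes; several walls may give the same hyperplane. The set $K$ is convex and open in $V_Q$. So any two points of $K\cap V_Q^\circ$, after a small perturbation, are joined by a segment in $K$ that crosses these hyperplanes one at a time.

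It therefore suffices to show that $g$ has no jump at a point $h\in K$ lying on exactly one of these hyperplanes, say $W=H_E\cap V_Q$. Note that every wall through $h$ contains $W$.

*Step 2: find the vector $r$.* Since $W\ne V_Q$, the set $E$ splits some block $A$ of $Q$. If it split no other block, we would have $h(E\cap A)=h(E)=0$. This is impossible, because $h|_A$ lies in a chamber of $V_A$. So $E$ splits a second block $B$. Choose
$$a\in A\cap E,\qquad a'\in A\setminus E,\qquad b\in B\cap E,\qquad b'\in B\setminus E.$$
The vector $r=e_a-e_{a'}-e_b+e_{b'}$ has sum zero on every block and on $E$, so $r\in W$. Let $N$ be an open ball in $V_I$, centred at $h$, that meets only walls through $h$. Then every wall meeting $N$ contains $r$.

*Step 3: expand the jump.* Let $w$ be a small positive multiple of $e_a-e_{a'}$. The points $h\pm w$ lie in $V_Q^\circ\cap N$, on opposite sides of $W$. So the jump of $g$ at $h$ is $\Delta_wg(h)$. Applying (1) to each cut gives
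$$\Delta_wg(h)=\Delta_w\Delta_{v_l}\cdots\Delta_{v_1}f(h).$$
Here we first choose $v_l$ small enough for the two points $h\pm w$, then $v_{l-1}$ small enough for the four points $h\pm w\pm v_l$, and so on. We can keep all the points $h\pm w\pm v_l\pm\dots\pm v_1$ in $V_I^\circ\cap N$.

Since $a$ and $b$ lie in different blocks of $Q$, some cut $[C_j,D_j]$ has one of them in each part. By the freedom of choice in (1), we may take $v_j$ to be a multiple of $e_a-e_b$. Expanding all the other differences, we get
$$\Delta_wg(h)=\sum_{\sigma_i=\pm1\ (i\ne j)}\Big(\prod_{i\ne j}\sigma_i\Big)\ \Delta_{v_j}\Delta_wf\Big(h+\sum_{i\ne j}\sigma_iv_i\Big).$$
Each term is a second difference over a parallelogram with corners in $V_I^\circ\cap N$. This parallelogram lies in $N$, so every wall meeting it contains $r$. By Lemma 2, every term is zero. ∎

**The easy implications.** (iii)⇒(ii) is trivial.

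For (ii)⇒(i), take four points as in (2). Let $y_+$ and $y_-$ be the points where the segments $[x_{++},x_{-+}]$ and $[x_{+-},x_{--}]$ meet $H_S$. They lie on no other wall, and the two sides of (2) are $\partial_{[S,S^c]}f(y_+)$ and $\partial_{[S,S^c]}f(y_-)$. Only $H_E$ separates $y_+$ from $y_-$, and neither $E$ nor $E^c$ is contained in $S$ or in $S^c$. So $y_+$ and $y_-$ lie in the same product chamber, and (ii) gives (2).

This completes the proof of Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

**An example.** Let $I=\{1,\dots,5\}$ and $g=\partial_{[12,34]}\partial_{[1234,5]}f$. Take $h=(1,-1,-1,1,0)$ and $(a,a',b,b')=(1,2,3,4)$. Five walls pass through $h$, and Step 3 produces two parallelograms. In each of them, $H_{12}$ and $H_{125}$ are vertical, $H_{13}$ and $H_{135}$ are horizontal, and $H_{1234}$ does not appear. Each grid has four interior vertices, so the jump of $g$ at $h$ is a signed sum of eight Steinmann relations.

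**Coefficients.** The proof only adds and subtracts values of $f$. So Theorem 1 holds for functions with values in any abelian group, if "semisimple" is read as "constant on product chambers".

**Forests over an arbitrary partition.** For completeness, we deduce the extension of Theorem 1 given in [LNO, Theorem 4.2 and Corollary 4.3.1]. Every product chamber of $V_P$ is open and so meets $V_P^\circ$. We may therefore identify the semisimple functions in $F_P$ with $\bigotimes_{B\in P}F_B$.

**Corollary 3.** *For $g\in F_P$ the following are equivalent.*

*(a) $g$ and its first derivatives are semisimple.*

*(b) $g\in\bigotimes_{B\in P}\boldsymbol\Gamma^*[B]$.*

*(c) Every forest derivative of $g$, including $g$ itself, is semisimple.*

*Proof.* By (1), a cut inside a block $B$ acts only on the variables indexed by $B$.

Assume (a). Fix a block $B$ and a chamber for every other block. This turns $g$ into a slice $g_B\in F_B$. For a cut $[C,D]$ of $B$ we have
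$$\partial_{[C,D]}g_B(x|_B)=\partial_{[C,D]}g(x)$$
whenever the right side is defined and the other components of $x$ lie in the fixed chambers. The points $x|_B$ obtained in this way are dense in $V_C\times V_D$, and the right side depends only on the chambers of $x|_C$ and $x|_D$. So $g_B$ has semisimple first derivatives, and $g_B\in\boldsymbol\Gamma^*[B]$ by Theorem 1. A tensor whose slices in each direction lie in given subspaces belongs to the tensor product of those subspaces. This gives (b).

A forest derivative of a product $\prod_B g_B$ is a product of forest derivatives of the $g_B$. So (b)⇒(c) by Theorem 1. Finally, (c)⇒(a) is trivial. ∎

**The Lie coalgebra.** If $f\in\boldsymbol\Gamma^*[I]$, then $\partial_{[S,S^c]}f$ satisfies (c). So Corollary 3 gives the cobracket of [LNO],
$$\partial_{[S,S^c]}:\boldsymbol\Gamma^*[I]\to\boldsymbol\Gamma^*[S]\otimes\boldsymbol\Gamma^*[S^c].$$
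It is antisymmetric by (1).

The co-Jacobi identity follows from the cancellation in [LNO, Theorem 2.1], which runs as follows. Six chambers surround a point of $V^\circ_{(A|B|C)}$. Let $\phi_A$ be the sum of the values of $f$ on the two of them in which the sign of $x(A)$ differs from the signs of both $x(B)$ and $x(C)$. Define $\phi_B$ and $\phi_C$ likewise. At this point,
$$\partial_{[A,B]}\partial_{[A\cup B,C]}f=\phi_A-\phi_B,$$
so the sum over cyclic permutations of $(A,B,C)$ is zero. Thus $\boldsymbol\Gamma^*$ is a Lie coalgebra in vector species.
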